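\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dk{d_{\mathrm K}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\bn{\mathbf n}
\newcommand\bm{\mathbf m}
\newcommand\cT{\mathcal T}
\newcommand\bbT{\mathbb T}
\newcommand\sS{\mathsf S}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ind[1]{\boldsymbol 1\{#1\}}

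\title[Sharp approximations for fringe trees]{Sharp normal and Poisson approximation for fringe trees in random trees with given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniformly random plane tree with given vertex degrees, and count its fringe trees in a given family of trees of a common size. Let $\gl$ and $\gs^2$ be the mean and variance of the count. With no assumption on the degrees, the size or the family, we prove that the error of the normal approximation in Kolmogorov distance is of order $\min(1,1/\gs)$. For $\gl\ge1$, the error of the Poisson approximation in total variation is of order $1-\gs^2/\gl$. The upper and lower bounds hold with absolute constants.

This replaces the sufficient conditions of Berzunza Ojeda, Holmgren and Janson by necessary and sufficient ones. It also proves their conjecture that the number of fringe trees of size $m$ is asymptotically normal for $1\ll m\ll n^{2/3}$, and answers their question on convergence of higher moments.
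\end{abstract}

\maketitle

\section{Introduction}

Berzunza Ojeda, Holmgren and Janson \cite{BHJ} studied three counts in the uniformly random plane tree $\cT_\bn$ with degree statistic $\bn=(n(i))_{i\ge0}$ and $n$ vertices (see Section~\ref{Sback} for notation). These are the number $N_T$ of fringe trees equal to a tree $T$, the number $N_\bm$ with degree statistic $\bm$, and the number $N_m$ of size $m$. For the first two counts, with mean $\gl$ and with $\bm$ the degree statistic of the counted trees, they bounded the total variation distance to $\Po(\gl)$ by a constant times
\begin{equation}\label{old}
\Delta:=\gl\sum_i\frac{m(i)^2}{n(i)}
\end{equation}
\cite[Theorems 3.10 and 4.4]{BHJ}. Their main limit theorems \cite[Theorems 3.2, 3.3 and 4.2]{BHJ} give Poisson or normal limits, essentially when $\Delta\to0$. For $N_m$ they obtained a Poisson limit when $m\sim an^{2/3}$, under a second moment condition and a nonlattice condition. They conjectured asymptotic normality when $m\ll n^{2/3}$ \cite[Remark 5.4]{BHJ}.

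The study of fringe trees goes back to Aldous \cite{Aldous}. Asymptotic normality of $N_T$ for fixed $T$ was shown in \cite{BHJ0}. For conditioned Galton--Watson trees, growing families were treated by Cai and Devroye \cite{CD}, and recently by Kortchemski and Vetter \cite{KV}, who obtain Poisson limits when the mean is bounded and a law of large numbers when it diverges.

We treat the three counts together. Let $N$ be the number of fringe trees of $\cT_\bn$ in an \emph{arbitrary} family of trees of size $m$, and let $\gl$ and $\gs^2$ be its mean and variance. In Section~\ref{Snormal} we show that
\begin{equation}\label{i1}
\sup_x\Bigl|\P\Bigl(\frac{N-\gl}{\gs}\le x\Bigr)-\Phi(x)\Bigr|\asymp\min\Bigl(1,\frac1\gs\Bigr),
\end{equation}
with absolute constants (Theorem~\ref{TN}). So $N$ is asymptotically normal exactly when $\gs\to\infty$, and we show that all moments then converge. In Section~\ref{Spoisson} we show that, for $\gl\ge1$,
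\begin{equation}\label{i2}
\dtv\bigl(N,\Po(\gl)\bigr)\asymp1-\frac{\gs^2}{\gl},
\end{equation}
again with absolute constants (Theorem~\ref{TP}). This is the estimate that Barbour and Hall \cite{BH} proved for sums of independent indicators. For every $\gl$ we also get an upper bound that improves \eqref{old}, and from it an exact criterion for Poisson convergence. Lemma~\ref{Lvar} makes these results explicit by determining $\gs^2$ to within $2$.

Sections~\ref{Stype} and~\ref{Ssize} return to the three counts. We settle the case of vanishing mean, which was left open in \cite[Remarks 3.4 and 4.3]{BHJ}. The conjecture on $N_m$ is proved, with the exact rate, in Corollary~\ref{Cconj}. Two inequalities for drawing without replacement are proved in the appendices.

The methods differ from those of \cite{BHJ} for the following reason. The coupling used there plants one fringe tree by moving $m$ degrees, each of which may destroy another fringe tree, and \eqref{old} pays for all of them. We instead cut the degree sequence into blocks of length $m$ and rearrange two blocks at a time, which changes the count by a bounded amount. The blocks are dependent, but the leading part of the dependence comes from linear functions of their contents, and such functions sum to a constant over the whole sequence. The tools that we take from elsewhere are credited where they are used.

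\section{Background and notation}\label{Sback}

\subsection{General notation}

The letters $C$ and $c$ denote positive absolute constants, and $C_r$ depends only on $r$. Their values may change between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\wedge b:=\min(a,b)$. The $L^r$ norm is $\|\cdot\|_r$, and $\|\cdot\|:=\|\cdot\|_2$. With $\Phi$ the standard normal distribution function, let $\dk(Z):=\sup_x|\P(Z\le x)-\Phi(x)|$. In limit statements, all data depend on a suppressed index tending to infinity.

The falling factorial satisfies
\begin{equation}\label{fall}
(n)_k\ge n^ke^{-k^2/n}\ge(n/e)^k,\qquad 0\le k\le n,
\end{equation}
because $-\sum_{j<k}\log(1-j/n)\le-n\int_0^{k/n}\log(1-x)\,dx\le k^2/n$.

\subsection{Fringe trees}

Trees are rooted and plane, and the degree of a vertex is its number of children. The degree statistic of $T$ is $(n_T(i))_{i\ge0}$, where $n_T(i)$ counts the vertices of degree $i$. Let $\bbT_\bn$ be the set of trees with degree statistic $\bn$, let $n:=\sum_in(i)$, and let $\cT_\bn$ be uniform in $\bbT_\bn$. A fringe tree consists of a vertex and all its descendants.

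Throughout, $1\le m\le n$, the set $\sS$ consists of trees with $m$ vertices, and $N$ is the number of fringe trees of $\cT_\bn$ in $\sS$. We put $\gl:=\E N$ and $\gs^2:=\Var N$, and we ignore the trivial case $\gl=0$. Define
\begin{equation}\label{chi}
\mu(i):=\frac1\gl\sum_{T\in\sS}n_T(i)\E N_T,\qquad
\chi:=\sum_{i}\frac{(\mu(i)-mn(i)/n)^2}{n(i)}=\sum_i\frac{\mu(i)^2}{n(i)}-\frac{m^2}n,
\end{equation}
summing over $i$ with $n(i)>0$. Thus $\mu$ is the average degree statistic of the counted trees. For $N_T$ and $N_\bm$ it is simply $\bm$. Let also
\begin{equation}\label{peta}
p:=\frac{m\gl}n,\qquad\eta:=p+\gl\chi .
\end{equation}

\subsection{Windows in a random permutation}

Fix a function $d$ on $[n]=\{1,\dots,n\}$ that takes each value $i$ exactly $n(i)$ times. Let $f(x_1,\dots,x_m)$ be the indicator that $(d(x_1),\dots,d(x_m))$ is the depth-first degree sequence of a tree in $\sS$. Let $X=(X_1,\dots,X_n)$ be a uniform permutation of $[n]$, with indices modulo $n$. By the cycle lemma (see \cite[Section 2.5]{BHJ}) we may take
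\begin{equation}\label{rep}
N=\sum_{k=1}^nf(X_k,\dots,X_{k+m-1}).
\end{equation}
We call $\{k,\dots,k+m-1\}$ the $k$th \emph{window}, and an \emph{occurrence} if its term in \eqref{rep} is $1$. In the degree sequence of a tree, the sum of $d-1$ is nonnegative over a proper prefix and negative over a nonempty suffix. Hence \emph{distinct occurrences are disjoint}, and $N\le n/m$.

A \emph{block} is the tuple of entries of $X$ at a fixed set of positions; we also regard it as a set. With $K:=\lfloor n/m\rfloor$, cut $X$ into consecutive blocks $B_1,\dots,B_K$ of length $m$ and a final block $B_*$ of length less than $m$, possibly empty.

For an $m$-set $A$, let $\gf(A)$ be $m$ times the average of $f$ over the orderings of $A$. At most one cyclic shift of a tuple has $f=1$, so
\begin{equation}\label{phi}
0\le\gf\le1,\qquad\E\gf(B_1)=p,\qquad\|\gf(B_1)\|^2\le p .
\end{equation}
If $a_q$ is the number of sets of $q$ pairwise disjoint windows, then
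\begin{equation}\label{fact}
\E\binom Nq=\frac{a_q}{m^q}\E\prod_{j=1}^q\gf(B_j),\qquad0\le q\le K.
\end{equation}

\subsection{Functions of a block}

A multilinear polynomial $H(y)=\sum_{|S|=k}h(S)\prod_{x\in S}y_x$ on $\mathbb R^n$ is \emph{harmonic of degree $k$} if it is unchanged when the same number is added to every $y_x$. Write $|H|^2:=\sum_Sh(S)^2$, and let $H(A)$ be the value of $H$ at the indicator vector of $A$.

We use the following facts, which go back to Dunkl \cite{Dunkl}; see \cite[Sections 3--4]{Filmus}. Let $A$ be a uniform $a$-subset of $[n]$. Every function of $A$ is uniquely a sum $F=\sum_{k=0}^{a\wedge(n-a)}F_k$, where $F_k=H_k(A)$ with $H_k$ harmonic of degree $k$. Harmonic polynomials of different degrees are orthogonal, and in degree $k$
\begin{equation}\label{norm}
\|H(A)\|^2=\frac{(a)_k(n-a)_k}{(n)_{2k}}|H|^2 .
\end{equation}
In particular $F_0=\E F$, and $F_1=\sum_{x\in A}h(x)$ with $\sum_xh(x)=0$. For $k=1$ the norm \eqref{norm} increases with $a$ for $a\le n/2$.

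If $F$ is a function of an ordered block, $F_k$ denotes the component of its average over orderings. This is still an orthogonal projection of $F$, and $\sum_k\|F_k\|^2\le\|F\|^2$.

Let $A$ and $B$ be blocks of lengths $a$ and $b$, and let $k\le a$. Condition on the set $B$. Averaging each monomial, and using $H([n]\setminus B)=(-1)^kH(B)$, gives
\begin{equation}\label{cond}
\E[H(A)\mid B]=\begin{cases}\dfrac{(a)_k}{(b)_k}H(B),&A\subseteq B,\\[2ex](-1)^k\dfrac{(a)_k}{(n-b)_k}H(B),&A\cap B=\emptyset.\end{cases}
\end{equation}

\begin{lemma}\label{Lcov}
Let $F$ and $G$ be functions of disjoint blocks $A$ and $B$ of lengths $a,b\ge1$, and let $\theta^2:=ab/((n-a)(n-b))$. Then
\begin{equation}\label{cov}
|\Cov(F,G)|\le\theta\|F\|\|G\|,\qquad|\Cov(F,G)|\le\bigl(\theta\|F_1\|+\theta^2\|F\|\bigr)\|G\|.
\end{equation}
If $a=b$, then
\begin{equation}\label{kneser}
\E[F(A)G(B)]=\sum_k(-1)^k\frac{(a)_k}{(n-a)_k}\E[F_k(A)G_k(A)].
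\end{equation}
\end{lemma}

\begin{proof}
Given the two sets, their orderings are independent and uniform, so we may assume that $F$ and $G$ are symmetric. By \eqref{norm} and \eqref{cond}, $\E[F_k\mid B]$ is harmonic of degree $k$, with squared norm
\[
\frac{(a)_k(b)_k}{(n-b)_k(n-a)_k}\|F_k\|^2\le\theta^{2k}\|F_k\|^2 .
\]
Thus $|\Cov(F,G)|\le\sum_{k\ge1}\theta^k\|F_k\|\|G_k\|$, which gives \eqref{cov} since $\theta\le1$. Formula \eqref{kneser} follows from \eqref{cond} and orthogonality.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{Lvar}
We have $p\gl\chi\le\|\gf_1\|^2$, and $\|\gf_1\|^2\le2p\gl\chi$ if $m\le n/2$. Furthermore,
\begin{equation}\label{var}
\Bigl|\gs^2-\gl+\gl^2\Bigl(\frac{2m-1}n+\chi\Bigr)\Bigr|\le2p\le2 .
\end{equation}
In particular $\gs^2\le3\gl$. If $\gl\ge1$, then $\eta/4\le1-\gs^2/\gl\le4\eta$.
\end{lemma}

\begin{proof}
If $m=n$, then $\chi=0$ and $N\in\{0,1\}$, and the claims are clear. Let $m<n$, and write $\gf_1=\sum_{x\in B_1}h(x)$. If $d(x)=i$, then by symmetry
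\[
p\Bigl(\frac{\mu(i)}{n(i)}-\frac mn\Bigr)=\Cov\bigl(\gf,\ind{x\in B_1}\bigr)=\Cov\bigl(\gf_1,\ind{x\in B_1}\bigr)=\frac{m(n-m)}{n(n-1)}h(x).
\]
Hence \eqref{norm} and \eqref{phi} give
\begin{equation}\label{phi1}
\|\gf_1\|^2=\frac{n-1}{n-m}\,p\gl\chi,\qquad\gl\chi\le\frac{n-m}{n-1}\le1,
\end{equation}
which proves the first claim. If $m>n/2$, then $\gs^2=\gl-\gl^2$ with $\gl\le1$. The left side of \eqref{var} is then at most $\gl\bigl(\frac{2m-1-n}n+\frac{n-m+1}n\bigr)=p$.

Let $m\le n/2$. Since $2a_2=n(n-2m+1)$, equations \eqref{fact}, \eqref{kneser} and \eqref{phi1} give
\begin{equation}\label{var2}
\gs^2=\gl-\frac{2m-1}n\gl^2-\gamma\gl^2\chi+\rho,\qquad\gamma:=1-\frac{(m-1)^2}{(n-m)^2},
\end{equation}
where $\rho$ collects the terms with $k\ge2$. Thus $\rho=0$ if $m=1$, and otherwise
\[
|\rho|\le\gl\frac{(m-1)(n-2m+1)}{(n-m)(n-m-1)}\le\gl\frac{m-1}{n-2}\le p .
\]
Also $0\le(1-\gamma)\gl\chi\le m/n$ by \eqref{phi1}. This proves \eqref{var}.

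Now let $\gl\ge1$. The bound $4\eta$ follows from \eqref{var}. If $m=1$ or $m>n/2$, then $\gs=0$ and $\eta\le2$. Otherwise \eqref{var2} gives $1-\gs^2/\gl\ge p/2+\gamma\gl\chi$, while $\eta\le2p+\gamma\gl\chi$.
\end{proof}

\section{Fringe trees in a given family: normal approximation}\label{Snormal}

\begin{theorem}\label{TN}
For every degree statistic $\bn$ and every family $\sS$ of trees of a common size, if $\gs>0$ then
\begin{equation}\label{BE}
\dk\Bigl(\frac{N-\gl}\gs\Bigr)\asymp1\wedge\frac1\gs .
\end{equation}
Moreover, for every $r\ge1$,
\begin{equation}\label{mom}
\|N-\gl\|_r\le C_r(1+\gs).
\end{equation}
Consequently, $(N-\gl)/\gs\dto\mathrm N(0,1)$ if and only if $\gs\to\infty$, and then all moments converge.
\end{theorem}

The lower bound is elementary. The distribution function of $(N-\gl)/\gs$ is constant on an interval of length $1/\gs$ containing $0$, and $\Phi$ increases by at least $c(1\wedge\gs^{-1})$ there. Since $N\le K$, the upper bounds are trivial for $K<20$. We assume $K\ge20$ in the rest of this section.

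\subsection{Removing the linear part}

For a function $F(B_1,B_2)$, define
\[
F^\circ(B_1,B_2):=F-\E[F\mid B_1]-\E[F\mid B_2]+\E F .
\]
Then $\E F^\circ=0$ and $\|F^\circ\|\le4\|F\|$. For independent blocks, $F^\circ$ would be a degenerate kernel in the sense of Hoeffding. Here it is nearly so.

\begin{lemma}\label{Ldeg}
Let $G$ be a function of at most two of $B_1,\dots,B_K$, of which $t\in\{0,1\}$ are among $B_1,B_2$. Then
\begin{equation}\label{deg}
|\E[F^\circ(B_1,B_2)G]|\le CK^{t-2}\|F\|\|G\|.
\end{equation}
Consequently,
\begin{equation}\label{ustat}
\Bigl\|\sum_{i\ne j}F^\circ(B_i,B_j)\Bigr\|\le CK\|F\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E[F^\circ\mid B_1]=-\E\bigl[\E[F\mid B_2]-\E F\bigm|B_1\bigr]$, and similarly for $B_2$. By \eqref{cov},
\begin{equation}\label{marg}
\|\E[F^\circ\mid B_j]\|\le C\|F\|/K,\qquad j=1,2.
\end{equation}
Suppose that $t=1$, say $G=G(B_1,B_3)$. Given $B_1$, the other entries form a uniform permutation of $n-m$ labels. So \eqref{cov} bounds the conditional covariance of $F^\circ$ and $G$ by $C/K$ times the product of their conditional $L^2$ norms. Taking expectations and using \eqref{marg} proves \eqref{deg}.

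For $t=0$, write the component of $F^\circ$ of degree one as $L=H(B_1)+H(B_2)$. Since $\|H(B_j)\|\le\|L\|$, \eqref{marg} gives $\|L\|^2=\E[F^\circ L]\le C\|F\|\|L\|/K$. Now use the second bound in \eqref{cov}.

Finally, expand the square in \eqref{ustat}. For $t=0,1,2$ there are $O(K^{4-t})$ pairs of terms with $t$ common blocks, and each contributes $O(K^{t-2}\|F\|^2)$.
\end{proof}

Let $g(B,B')$ be the number of occurrences in the concatenation $BB'$ that start in $B$. It is $0$ or $1$. From now on block indices are taken modulo $K$, and we put
\[
W:=\sum_{j=1}^Kg(B_j,B_{j+1}),\qquad\gs_W^2:=\Var W .
\]
At most two occurrences in \eqref{rep} start in $B_K$ or $B_*$, so
\begin{equation}\label{NW}
|N-W|\le2,\qquad|\gs-\gs_W|\le2 .
\end{equation}

Let $v:=g^\circ$, so that $g(B_1,B_2)=\E g+g'(B_1)+g''(B_2)+v(B_1,B_2)$ with $g'$ and $g''$ centred. Write $g'+g''=H+u$, where $H$ is the component of degree one. Then $u_0=u_1=0$, and $\|u\|,\|v\|\le C$. Since $H$ sums to zero over $B_1,\dots,B_K,B_*$,
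\begin{equation}\label{dec}
W-\E W=\sum_ju(B_j)+\sum_jv(B_j,B_{j+1})-H(B_*),\qquad\|H(B_*)\|\le\|H(B_1)\|\le C.
\end{equation}
Consider the $2K$ terms of the two sums. There are $O(K)$ pairs of distinct terms that share a block. Such a pair shares only one, so its covariance is $O(K^{-1})$ by \eqref{deg}. All other pairs have covariance $O(K^{-2})$, by \eqref{deg}, or by \eqref{cov} and $u_1=0$. The covariances therefore add up to $O(1)$, and
\begin{equation}\label{s}
s^2:=K\bigl(\|u\|^2+\|v\|^2\bigr)\le C(1+\gs)^2 .
\end{equation}
This estimate lets us work at the scale $\gs$ even when $\gs^2$ is much smaller than $\gl$.

\subsection{Stein's method with two-block moves}

The next lemma is a form of a theorem of Zhang \cite[Theorem 4.1]{Zhang}, which builds on Shao and Zhang \cite{SZ}. We include their argument, adapted to several pairs.

\begin{lemma}\label{Lstein}
Let $(X,X^\alpha)$ be finitely many exchangeable pairs, and let $D_\alpha$ be an antisymmetric function of $(X,X^\alpha)$. Suppose that $\gs_W>0$ and
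\begin{equation}\label{reg}
W-\E W=\sum_\alpha\E[D_\alpha\mid X]+R .
\end{equation}
Put $\delta_\alpha:=W(X)-W(X^\alpha)$, $\Gamma:=\frac12\sum_\alpha\E[D_\alpha\delta_\alpha\mid X]$ and $\Gamma^*:=\frac12\sum_\alpha\E[|D_\alpha|\delta_\alpha\mid X]$. Then
\[
\dk\Bigl(\frac{W-\E W}{\gs_W}\Bigr)\le\frac{\sqrt{\Var\Gamma}+4\sqrt{\Var\Gamma^*}}{\gs_W^2}+\frac{2\|R\|}{\gs_W}.
\]
\end{lemma}

\begin{proof}
Let $Z:=(W-\E W)/\gs_W$ and $Z^\alpha:=Z-\delta_\alpha/\gs_W$. Let $\psi$ be the bounded solution of $\psi'(t)=t\psi(t)+\ind{t\le x}-\Phi(x)$. The functions $\psi$, $\psi'$ and $t\psi(t)$ are bounded by $1$ in absolute value, and $t\psi(t)$ is increasing \cite[Lemma 2.3]{CGS}. By \eqref{reg} and antisymmetry,
\[
\E[Z\psi(Z)]=\frac{\E[\Gamma\psi'(Z)]}{\gs_W^2}+\frac{\E[R\psi(Z)]}{\gs_W}-\frac1{2\gs_W}\sum_\alpha\E\Bigl[D_\alpha\int_{Z^\alpha}^Z\bigl(\psi'(Z)-\psi'(t)\bigr)dt\Bigr].
\]
Up to a constant, $\psi'$ is the difference of the increasing functions $t\psi(t)$ and $\ind{t>x}$. If $\omega$ is either of these, then
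\[
0\le\int_{Z^\alpha}^Z\bigl(\omega(Z)-\omega(t)\bigr)dt\le(Z-Z^\alpha)\bigl(\omega(Z)-\omega(Z^\alpha)\bigr).
\]
By exchangeability, $\omega$ thus contributes at most $2\E[\Gamma^*\omega(Z)]/\gs_W^2$ in absolute value to the last term. Hence
\[
|\P(Z\le x)-\Phi(x)|\le\bigl(\|\Gamma-\gs_W^2\|+4\|\Gamma^*\|\bigr)/\gs_W^2+\|R\|/\gs_W .
\]
Finally, $\E\Gamma^*=0$ by antisymmetry. Multiplying \eqref{reg} by $W-\E W$ shows that $|\E\Gamma-\gs_W^2|\le\gs_W\|R\|$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{BE}]
We use one kind of move for each sum in \eqref{dec}.

\emph{Step 1: reshuffling two blocks.} For $i\ne j$, obtain $X^{ij}$ from $X$ by permuting the $2m$ entries of $B_i$ and $B_j$ uniformly at random. For a function $F$ of one block, let $\mathcal QF(B_1,B_2)$ be the conditional expectation of $F(B_1)$ given the set $B_1\cup B_2$. Let $\mathcal PF(B_1):=\E[\mathcal QF\mid B_1]$. By \eqref{cond}, \eqref{norm} and polarization,
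\[
\E[\mathcal PF(B_1)\,G(B_1)]=\E[\mathcal QF\,\mathcal QG]=\sum_k\tau_k\E[F_kG_k],\qquad\tau_k:=\frac{(m)_k(n-2m)_k}{(2m)_k(n-m)_k}\in[0,2^{-k}].
\]
Thus $\mathcal PF=\sum_k\tau_kF_k$. Since $u_0=u_1=0$, the centred function
\[
\hat u:=u+\sum_{k\ge2}\frac{2\tau_k}{1-2\tau_k}u_k
\]
satisfies $\hat u-2\mathcal P\hat u=u$ and $\|\hat u\|\le2\|u\|$. Let $B_i'$ be the $i$th block of $X^{ij}$, and put $D_{ij}:=(\hat u(B_i)-\hat u(B_i'))/(K-1)$. Then
\[
(K-1)\E[D_{ij}\mid X]=\hat u(B_i)-\mathcal P\hat u(B_i)-\mathcal P\hat u(B_j)-(\mathcal Q\hat u)^\circ(B_i,B_j).
\]
Summing over ordered pairs gives
\begin{equation}\label{m1}
\sum_{i\ne j}\E[D_{ij}\mid X]=\sum_iu(B_i)-\frac1{K-1}\sum_{i\ne j}(\mathcal Q\hat u)^\circ(B_i,B_j).
\end{equation}

\emph{Step 2: swapping two blocks.} For $j\notin\{i,i+1\}$, consider the move that interchanges $B_i$ and $B_j$. For this move,
\[
D'_{ij}:=\bigl(v(B_i,B_{i+1})-v(B_j,B_{i+1})\bigr)/(K-1)
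\]
is antisymmetric. The expression vanishes for $j=i$, so
\begin{equation}\label{m2}
\sum_i\sum_{j\notin\{i,i+1\}}D'_{ij}=\sum_iv(B_i,B_{i+1})-\frac1{K-1}\sum_{j\ne l}g^\circ(B_j,B_l).
\end{equation}

\emph{Step 3: the error terms.} Let $\alpha$ run over the moves of both kinds, of which there are at most $2K^2$. By \eqref{dec}, \eqref{m1}, \eqref{m2} and \eqref{ustat}, the identity \eqref{reg} holds with $\|R\|\le C$. Also $\sum_\alpha\|D_\alpha\|^2\le Cs^2/K$. A move changes at most four terms of $W$, so $|\delta_\alpha|\le4$.

Let $\zeta_\alpha$ denote the term indexed by $\alpha$ in $\Gamma$. Then $\|\zeta_\alpha\|\le C\|D_\alpha\|$, and $\zeta_\alpha$ depends only on the two moved blocks and their neighbours. For each $\alpha$ there are $O(K)$ moves $\alpha'$ for which these two sets of at most six blocks meet. For the other $\alpha'$, \eqref{cov} gives $|\Cov(\zeta_\alpha,\zeta_{\alpha'})|\le C\|\zeta_\alpha\|\|\zeta_{\alpha'}\|/K$. Using $2ab\le a^2+b^2$, we get
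\[
\Var\Gamma\le CK\sum_\alpha\|\zeta_\alpha\|^2\le Cs^2 .
\]
The same argument applies to $\Gamma^*$.

We may assume $\gs\ge4$. Lemma~\ref{Lstein}, \eqref{NW} and \eqref{s} then give $\dk((W-\E W)/\gs_W)\le C/\gs$. The bound passes to $N$ by \eqref{NW}, because $|\Phi(ax+b)-\Phi(x)|\le C(|a-1|+|b|)$ for $\frac12\le a\le2$.
\end{proof}

\subsection{Higher moments}

Obtain $X^*$ from $X$ by interchanging $B_*$ with the initial segment of $B_1$ of the same length. For $F=F(X)$, write $F^{ij}:=F(X^{ij})$ and $F^*:=F(X^*)$. We use the Poincar\'e inequality
\begin{equation}\label{poin}
\Var F\le C\Bigl(\frac1K\sum_{i<j}\|F-F^{ij}\|^2+\|F-F^*\|^2\Bigr),
\end{equation}
which is proved in Appendix~\ref{Apoin}.

\begin{proof}[Proof of \eqref{mom}]
For $F\ge0$, let
\[
\mathcal V(F):=\frac1K\sum_{i<j}\E\bigl[(F-F^{ij})_+^2\bigm|X\bigr]+(F-F^*)_+^2 .
\]
Apply \eqref{poin} to $F^r$. By exchangeability and $(a^r-b^r)_+\le ra^{r-1}(a-b)_+$,
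\begin{equation}\label{iter}
\|F\|_{2r}^{2r}\le\|F\|_r^{2r}+Cr^2\E\bigl[F^{2r-2}\mathcal V(F)\bigr],\qquad r\ge1 .
\end{equation}

Let $V_{ij}:=\E[(W-W^{ij})^2\mid X]\le16$ and $V:=1+K^{-1}\sum_{i<j}V_{ij}$. A reshuffle fixes $B_*$ and changes a bounded number of terms in \eqref{dec}, so $\E V\le1+Cs^2$. Let $Y_k$ be $K^{-1}$ times the sum of those $V_{ij}$ for which $i$ or $j$ lies in $\{k-1,k,k+1\}$. Then $Y_k\le48$ and $\sum_kY_k\le6V$. Moreover $(V-V^{kl})_+\le Y_k+Y_l$ and $(V-V^*)_+\le Y_1$. Hence $\mathcal V(V)\le CV$, and \eqref{iter} gives $\|V\|_{2r}\le\|V\|_r+Cr^2$. By induction and \eqref{s}, $\|V\|_r\le C_r(1+\gs)^2$.

Now take $F:=|W-\E W|$. Since $|W-W^*|\le2$, we have $\mathcal V(F)\le4V$. By \eqref{iter} and H\"older's inequality, $\|F\|_{2r}^2\le\|F\|_r^2+Cr^2\|V\|_r$. A second induction and \eqref{NW} give \eqref{mom}. The last assertion of Theorem~\ref{TN} follows from \eqref{BE}, \eqref{mom} and uniform integrability.
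\end{proof}

\section{Fringe trees in a given family: Poisson approximation}\label{Spoisson}

\begin{theorem}\label{TP}
For every degree statistic $\bn$ and every family $\sS$ of trees of size $m$,
\begin{equation}\label{P1}
\dtv\bigl(N,\Po(\gl)\bigr)\le C\gl\Bigl(\frac mn+(1\wedge\gl)\chi\Bigr).
\end{equation}
If $\gl\ge1$, then
\begin{equation}\label{P2}
\dtv\bigl(N,\Po(\gl)\bigr)\asymp1-\frac{\gs^2}\gl\asymp\gl\Bigl(\frac mn+\chi\Bigr).
\end{equation}
\end{theorem}

By \eqref{chi}, the quantity in \eqref{old} is $\Delta=\gl(m^2/n+\chi)$. So \eqref{P1} contains the earlier bound, and replaces $m^2$ by $m$. The main tool is the following inequality, proved in Appendix~\ref{Aprod}.

\begin{lemma}\label{Lprod}
If $F$ is a function of an $m$-set and $2\le r\le K$, then
\[
\Bigl|\E\prod_{j=1}^rF(B_j)\Bigr|\le\Bigl(\sum_{k\ge0}\Bigl(\frac{400rm}n\Bigr)^{k/2}\|F_k\|\Bigr)^r .
\]
\end{lemma}

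\begin{proof}[Proof of Theorem~\ref{TP}]
Let $\eps:=\eta+m/n$. For \eqref{P1} it suffices to prove the bound $C(1\wedge\gl)\eps$. Since $\dtv(N,\Po(\gl))\le1\wedge2\gl$, we may assume in Steps 1--3 that $\eps\le\eps_0$, where $\eps_0$ is a small absolute constant.

\emph{Step 1: an expansion around independent indicators.} The polynomial $I(x):=\sum_qa_qx^q$ is the independence polynomial of the graph in which intersecting windows are adjacent. This graph has degree $2m-2$. It is claw-free, since every neighbour of a window contains one of the two end positions of that window. By Chudnovsky and Seymour \cite{CS}, independence polynomials of claw-free graphs have only real zeros. For a graph of maximum degree $D$ there are no zeros in $|x|\le1/(e(D+1))$; see \cite{Shearer,SS}. Hence
\[
I(pz/m)=\prod_{i=1}^K(1+\alpha_iz),\qquad0<\alpha_i\le6p\le\tfrac12,\qquad\sum_i\alpha_i=\gl .
\]

Put $\gamma_r:=p^{-r}\E\prod_{j=1}^r(\gf(B_j)-p)$ for $r\le K$. Then $\gamma_0=1$, $\gamma_1=0$, and $\E\prod_{j\le q}\gf(B_j)=p^q\sum_r\binom qr\gamma_r$. So \eqref{fact} gives
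\begin{equation}\label{pgf}
\E(1+z)^N=\sum_{r=0}^K\gamma_r\sum_{|J|=r}\prod_{i\in J}(\alpha_iz)\prod_{i\notin J}(1+\alpha_iz),
\end{equation}
where $J$ runs over subsets of $[K]$. Let $\xi_i$ be independent indicators with means $\alpha_i$, and put
\[
M:=\sum_i\xi_i,\qquad Z_r:=\sum_{|J|=r}\prod_{i\in J}\frac{\xi_i-\alpha_i}{1-\alpha_i}.
\]
The inner sum in \eqref{pgf} equals $\E[Z_r(1+z)^M]$. Thus $\P(N=k)=\sum_r\gamma_r\E[Z_r\ind{M=k}]$. The $i$th factor in $Z_r$ is centred, and its first absolute moment and its variance are at most $2\alpha_i$. Therefore both $\E|Z_r|$ and $\E Z_r^2$ are at most $(2\gl)^r/r!$, and
\begin{equation}\label{NM}
\dtv(N,M)\le\sum_{r=2}^K|\gamma_r|b_r,\qquad b_r:=\frac{(2\gl)^r}{r!}\wedge\frac{(4\gl)^{r/2}}{\sqrt{r!}} .
\end{equation}

\emph{Step 2: the upper bound.} We claim that
\begin{equation}\label{sum}
\sum_{r=2}^K|\gamma_r|b_r\le C(1\wedge\gl)\eps .
\end{equation}
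Suppose that $r\ge2$ and $\rho:=(400rm/n)^{1/2}\le\frac12$. By Lemma~\ref{Lprod}, Lemma~\ref{Lvar} and \eqref{phi},
\[
|\gamma_r|^{2/r}\le p^{-2}\bigl(\rho\|\gf_1\|+2\rho^2\sqrt p\bigr)^2\le\frac{400r}\gl\bigl(4\gl\chi+8\rho^2\bigr).
\]
Also $b_r\le(1\wedge\gl)(4e\gl/r)^{r/2}$. Hence, for an absolute constant $A\ge200$,
\[
|\gamma_r|b_r\le(1\wedge\gl)\bigl(A(\gl\chi+rm/n)\bigr)^{r/2}.
\]
Let $\delta:=1/(8A)$ and $r_0:=\lfloor\delta n/m\rfloor$, and require $\eps_0\le\delta/4$. For $2\le r\le r_0$ we then have $\rho\le\frac12$ and $A(\gl\chi+rm/n)\le\frac14\wedge Ar\eps$. These $r$ contribute at most $(1\wedge\gl)A\eps\sum_rr2^{2-r}$ to \eqref{sum}.

For $r>r_0$, use $|\gf-p|\le1$ and apply Lemma~\ref{Lprod} to $F=|\gf-p|$ with $r_0$ blocks:
\[
p^r|\gamma_r|\le\E\prod_{j=1}^{r_0}|\gf(B_j)-p|\le(2\sqrt p)^{r_0}.
\]
We have $b_r\le p^r(2n/m)^r/r!$, $r_0\ge4$ and $2n/m\le4r_0/\delta$. So, if $\eps_0$ is small enough,
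\[
\sum_{r>r_0}|\gamma_r|b_r\le(2\sqrt p)^{r_0}e^{2n/m}\le\bigl(2e^{4/\delta}\sqrt p\bigr)^{r_0}\le Cp^2\le C(1\wedge\gl)\eps .
\]
This proves \eqref{sum}. By \cite{BH}, $\dtv(M,\Po(\gl))\le(1\wedge\gl^{-1})\sum_i\alpha_i^2\le6(1\wedge\gl)p$. Together with \eqref{NM}, this gives \eqref{P1}.

\emph{Step 3: the lower bound for $\eps\le\eps_0$.} Let $\gl\ge1$, so that $\eta\le\eps\le2\eta$. Consider the entire function
\[
G(z):=e^{-\gl z}\E(1+z)^N-1=\tfrac12(\gs^2-\gl)z^2+\cdots .
\]
Let $|z|\le\gl^{-1/2}$. Then $e^{-\gl z}\prod_i(1+\alpha_iz)=1+O(p)$. After division by $\prod_i(1+\alpha_iz)$, the inner sum in \eqref{pgf} has modulus at most $(2\sqrt\gl)^r/r!\le b_r$. Thus $|G(z)|\le C\eta$ on this disc, by \eqref{sum}. Cauchy's estimates and Lemma~\ref{Lvar} now give
\[
|G(z)|\ge\eta t^2/8-C\eta t^3,\qquad|z|=t\gl^{-1/2},\quad 0<t\le\tfrac12 .
\]
Fix a small absolute $t$, and choose such a $z$ with $|1+z|=1$. Then $|e^{\gl z}|=e^{-t^2/2}$, and
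\[
2\dtv\bigl(N,\Po(\gl)\bigr)\ge\bigl|\E(1+z)^N-e^{\gl z}\bigr|\ge c\eta .
\]

\emph{Step 4: the lower bound for $\eps>\eps_0$.} Again let $\gl\ge1$, so that $\eta>\eps_0/2$. Couple $N$ with $Y\sim\Po(\gl)$ so that $\P(N\ne Y)=\dtv(N,Y)$. Since $\E(Y-\gl)^4\le4\gl^2$,
\[
\gl\eta/4\le\gl-\gs^2\le\E\bigl[(Y-\gl)^2\ind{N\ne Y}\bigr]\le2\gl\sqrt{\dtv(N,Y)} .
\]
Hence $\dtv(N,Y)\ge\eta^2/64\ge c\eta$. With Lemma~\ref{Lvar}, this completes the proof of \eqref{P2}.
\end{proof}

\begin{corollary}\label{CP}
Let $0<\gl_0<\infty$. Then $N\dto\Po(\gl_0)$ if and only if $\gl\to\gl_0$, $m/n\to0$ and $\chi\to0$. In that case all moments converge.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{P1}. Conversely, suppose that $N\dto\Po(\gl_0)$. Since $\gs^2\le3\gl$, tightness and Chebyshev's inequality show that $\gl$ and $\gs$ are bounded. By \eqref{mom}, all moments converge. In particular $\gl\to\gl_0$ and $\gs^2-\gl\to0$. Since $N\le n/m$, we must have $m/n\to0$. Then \eqref{var} gives $\chi\to0$.
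\end{proof}

\section{Fringe trees of a given type or degree statistic}\label{Stype}

Let $T$ have degree statistic $\bm$ and size $m$, and let $t:=|\bbT_\bm|=(m-1)!/\prod_im(i)!$. By \eqref{rep},
\begin{equation}\label{mean}
\E N_T=\frac n{(n)_m}\prod_i(n(i))_{m(i)},\qquad\E N_\bm=t\E N_T .
\end{equation}
The limit theorems of \cite{BHJ} are stated with an approximate mean $\hat\gl$. It equals $n\prod_i(n(i)/n)^{m(i)}$ for $N_T$, and $t$ times this for $N_\bm$.

\begin{remark}
In \cite[Theorems 3.3 and 4.2]{BHJ} it is assumed that $\hat\gl\sum_im(i)^2/n(i)\to0$ and that $\hat\gl$ has a limit in $(0,\infty]$. Then \eqref{mean} gives $\gl=\hat\gl+o(1)$, and \eqref{var} gives $\gs^2\sim\gl$. So those theorems follow from Theorem~\ref{TN} and Corollary~\ref{CP}. In addition, all moments converge in the normal case, which answers the question in \cite[Remark 3.5]{BHJ}.
\end{remark}

If $T$ is neither a path nor a star (rooted at an end and at the centre, respectively), then $2\le m(0)\le m-2$. Hence
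\begin{equation}\label{t}
m\ge4,\qquad mt\ge\binom m{m(0)}\ge\binom m2,\qquad t\ge2 .
\end{equation}
For these trees, the mean alone decides asymptotic normality.

\begin{corollary}\label{CT}
Let $N=N_T$, where $T$ is neither a path nor a star. Then $\gl/2\le\gs^2\le3\gl$ and $\dk((N-\gl)/\gs)\asymp1\wedge\gl^{-1/2}$. Thus $N_T$ is asymptotically normal if and only if $\gl\to\infty$.
\end{corollary}

\begin{proof}
Given $N_\bm$, the count $N_T$ is binomial with parameters $N_\bm$ and $1/t$. This is the observation of Cai and Devroye \cite{CD}; see \cite[Section 3.3]{BHJ}. So $\gs^2\ge(1-1/t)\gl\ge\gl/2$. Now apply Lemma~\ref{Lvar} and Theorem~\ref{TN}.
\end{proof}

The next result proves the conjecture in \cite[Remark 3.4]{BHJ}, without the side condition assumed there.

\begin{theorem}
Let $N=N_T$. If $\hat\gl\to0$, then $\E N^r\to0$ for every $r\ge1$.
\end{theorem}

\begin{proof}
It suffices to show that $\gl\to0$, by \eqref{mom} and $\E N^r\le(\gl\E N^{2r})^{1/2}$. By \eqref{mean} and \eqref{fall}, $\gl\le e^{m^2/n}\hat\gl$. If $T$ is neither a path nor a star, then $t\gl=\E N_\bm\le n/m$ and \eqref{t} give $\gl\le3n/m^2$. Hence $\gl e^{-3/\gl}\le\hat\gl$.

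A path or star with $m\ge2$ has $m-1$ vertices of one degree $i$ and one vertex of another degree $j$. Then
\[
\gl=n(j)\frac{(n(i))_{m-1}}{(n-1)_{m-1}}\le n(j)\Bigl(\frac{n(i)}{n-1}\Bigr)^{m-1}\le e\hat\gl .
\]
Finally, $\gl=\hat\gl$ if $m=1$. In all cases $\hat\gl\to0$ forces $\gl\to0$.
\end{proof}

\begin{example}
The analogous statement for $N_\bm$, left open in \cite[Remark 4.3]{BHJ}, is false. Take $\bm=\bn$ with $n(1)=n(2)=n(3)=k$ and $n(0)=3k+1$, where $k\to\infty$. By Stirling's formula, $\hat\gl\asymp n^{-3/2}$. So both $\hat\gl$ and $\hat\gl\sum_im(i)^2/n(i)=n\hat\gl$ tend to $0$, whereas $N_\bm=1$.
\end{example}

\begin{example}
Let all degrees be $0$ or $2$, and let $m\le n/2$ be odd. For $N_\bm$ we have $\gl\asymp nm^{-3/2}$ and $\chi=O(1/n)$. The bound \eqref{old} is of order $m^{1/2}$, and so gives no information. The bound \eqref{P1} is of order $m^{-1/2}$.
\end{example}

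\section{Fringe trees of a given size}\label{Ssize}

Let $\beta:=1-\max_in(i)/n$. The next bound depends on the degrees only through $\beta$.

\begin{theorem}\label{Tsize}
For every $\bn$, every $m<n$ and every family $\sS$ of trees of size $m$,
\[
\dtv\bigl(N,\Po(\gl)\bigr)\le\frac C{\sqrt{\beta\,(m\wedge(n-m))}} .
\]
\end{theorem}

We need an anticoncentration estimate of a standard kind.

\begin{lemma}\label{LLO}
Let $d$ be any real function on $[n]$ that takes no value more than $(1-\beta)n$ times, where $\beta>0$. For $1\le a<n$ and every $y$,
\[
\P\Bigl(\sum_{j=1}^ad(X_j)=y\Bigr)\le\frac C{\sqrt{\beta\,(a\wedge(n-a))}} .
\]
\end{lemma}

\begin{proof}
Passing to the complement, we may assume $a\le n/2$. We may also assume $\beta a\ge1$. Let $Z$ count the $j\le a$ with $d(X_j)\ne d(X_{a+j})$. Then $\E Z\ge\beta a$, and \eqref{cov} gives $\Var Z\le2\E Z$. Hence $\P(Z<\beta a/2)\le8/(\beta a)$.

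Given the unordered pairs $\{X_j,X_{a+j}\}$, the sum is a constant plus $Z$ nonzero numbers with independent uniform signs. By Erd\H os' Littlewood--Offord inequality \cite{Erdos}, its point probabilities are at most $C(1+Z)^{-1/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsize}]
The function $\gf$ vanishes unless the degrees in the block add up to $m-1$. So $p\le C(\beta(m\wedge(n-m)))^{-1/2}$ by Lemma~\ref{LLO}. If $m>n/4$, we are done, since $\dtv(N,\Po(\gl))\le2\gl\le8p$. We may therefore assume $2\le m\le n/4$, and also $\beta m\ge1$. It remains to estimate $\chi$.

Let $A$ consist of the first $a:=\lfloor m/2\rfloor$ entries of $B_1$, and let $\psi:=\E[\gf(B_1)\mid A]$. Write $\gf_1=H(B_1)$. By symmetry,
\[
\|\gf_1\|^2=\E[\gf(B_1)H(B_1)]=\frac ma\E[\psi H(A)]\le3\|\psi\|\|\gf_1\|.
\]
Hence $p\gl\chi\le9\|\psi\|^2$ by Lemma~\ref{Lvar}.

Choose a union $U\subset[n]$ of level sets of $d$ with $\beta n/4\le|U|\le n/2$. (If some level set has size at least $n/2$, take its complement. Otherwise add level sets in order of decreasing size until the total reaches $n/4$.) The hypergeometric variable $|A\cap U|$ has mean $a|U|/n\le|U|/8$, and its variance is at most its mean. Thus
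\[
\P\bigl(|A\cap U|>|U|/2\bigr)\le\frac{Cm}{\beta n^2}.
\]
Off this event, $[n]\setminus A$ contains at least $\beta n/8$ labels in $U$, and at least $\beta n/8$ outside $U$. Lemma~\ref{LLO}, applied to the remaining $m-a$ draws, then gives $\psi\le C(\beta m)^{-1/2}$. Since $0\le\psi\le1$ and $\E\psi=p=m\gl/n$, we obtain
\[
\|\psi\|^2\le\frac{Cp}{\sqrt{\beta m}}+\frac{Cm}{\beta n^2},\qquad\text{and so}\qquad\gl\chi\le\frac C{\sqrt{\beta m}}+\frac C{\beta n\gl}.
\]
Substituting this in \eqref{P1} proves the theorem.
\end{proof}

\begin{corollary}\label{Csize}
Suppose that $m\le n/2$ and $\beta m\to\infty$. Let $\sS$ be any family of trees of size $m$, for instance the family of all of them.
\begin{enumerate}
\item[(i)] If $\gl\to\gl_0\in[0,\infty)$, then $N\dto\Po(\gl_0)$.
\item[(ii)] If $\gl\to\infty$, then $\gs^2\sim\gl$ and $(N-\gl)/\sqrt\gl\dto\mathrm N(0,1)$.
\end{enumerate}
In both cases all moments converge.
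\end{corollary}

\begin{proof}
By Theorem~\ref{Tsize}, $\dtv(N,\Po(\gl))\to0$. With \eqref{mom} this gives (i). In (ii), \eqref{P2} gives $\gs^2\sim\gl$, and Theorem~\ref{TN} applies.
\end{proof}

No moment condition, lattice condition or convergence of the degree distribution is needed here. Such conditions serve only to evaluate the mean. The next corollary does this in the setting of the conjecture in \cite[Remark 5.4]{BHJ}.

\begin{corollary}\label{Cconj}
Suppose that $n(i)/n\to p_i$ for every $i$, where $\mathbf p=(p_i)$ is a probability distribution of span $1$ with variance $\gs_{\mathbf p}^2$. Suppose also that $\sum_ii^2n(i)/n\to\sum_ii^2p_i<\infty$. Let $m\to\infty$ with $m=o(n^{2/3})$, and let $N=N_m$. Then
\[
\gs^2\sim\gl\sim\frac n{\sqrt{2\pi}\,\gs_{\mathbf p}m^{3/2}},\qquad\frac{N_m-\gl}{\sqrt\gl}\dto\mathrm N(0,1),
\]
with convergence of all moments. Furthermore, with constants depending on $\mathbf p$,
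\[
\dk\Bigl(\frac{N_m-\gl}\gs\Bigr)=\Theta\bigl(m^{3/4}n^{-1/2}\bigr),\qquad\dtv\bigl(N_m,\Po(\gl)\bigr)=\Theta\bigl(m^{-1/2}\bigr).
\]
\end{corollary}

\begin{proof}
The formula for $\gl$ is \cite[Lemma 5.1]{BHJ}, and it shows that $\gl\to\infty$. Since $\beta\to1-\max_ip_i>0$, Corollary~\ref{Csize}(ii) applies. The first rate is \eqref{BE}. For the second, the upper bound is Theorem~\ref{Tsize}. The lower bound follows from \eqref{P2}, since $\gl m/n=\Theta(m^{-1/2})$.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{TN} and~\ref{TP} use only that occurrences cannot overlap. They apply equally to any set of mutually non-overlapping words of one length, counted in a random cyclic arrangement of a multiset. We have not proved a local limit theorem, nor a matching lower bound in \eqref{P1} for $\gl<1$.
\end{remark}

\appendix

\section{A product inequality for drawing without replacement}\label{Aprod}

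We use Bonami's inequality \cite{Bonami}: a multilinear polynomial $P$ of degree $k$ in independent uniform signs satisfies $\|P\|_r\le(r-1)^{k/2}\|P\|$ for $r\ge2$.

\begin{proof}[Proof of Lemma~\ref{Lprod}]
Expand each factor into its components. It suffices to show that, if $H_j$ is harmonic of degree $k_j\le m$ with coefficients $h_j$, then
\begin{equation}\label{A0}
\Bigl|\E\prod_{j=1}^rH_j(B_j)\Bigr|\le\prod_{j=1}^r\Bigl(\frac{400rm}n\Bigr)^{k_j/2}\|H_j(B_j)\|.
\end{equation}
With $k:=\sum_jk_j\le n$, we have
\begin{equation}\label{A1}
\E\prod_jH_j(B_j)=\frac{\prod_j(m)_{k_j}}{(n)_k}\,\Sigma,\qquad\Sigma:=\sum_{S_1,\dots,S_r\text{ disjoint}}\ \prod_jh_j(S_j).
\end{equation}

Give the elements $x\in[n]$ independent uniform colours in $[r]$. Let $y_{jx}:=r$ if $x$ has colour $j$, and $y_{jx}:=0$ otherwise, and write $y_j:=(y_{jx})_x$. By harmonicity,
\[
\Sigma=\E\prod_jH_j(y_j)=\E\prod_jH_j(y_j-\boldsymbol1).
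\]
For a set $J$ of $\ell$ colours, $\E\prod_{j\in J}(y_{jx}-1)=(-1)^\ell(1-\ell)$.

Let $Y=(Y_x)_x$ have independent coordinates, equal to $2$ with probability $\frac13$ and to $-1$ otherwise. Then $\E Y_x^\ell=(2^\ell+2(-1)^\ell)/3\ge|1-\ell|$ for all $\ell\ge0$. Let $H_j^+$ be the polynomial with coefficients $|h_j(S)|$. Comparing term by term, and using H\"older's inequality, we get
\[
|\Sigma|\le\E\prod_jH_j^+(Y)\le\prod_j\|H_j^+(Y)\|_r .
\]
Let $Y'$ be an independent copy of $Y$. Since $H_j^+$ is multilinear and $\E Y'=0$, we have $H_j^+(Y)=\E[H_j^+(Y-Y')\mid Y]$. The coordinates of $Y-Y'$ are independent, symmetric and bounded by $3$. Jensen's inequality, followed by Bonami's inequality given their absolute values, yields
\[
\|H_j^+(Y)\|_r\le(9r)^{k_j/2}|H_j| .
\]

By \eqref{fall}, $(n)_k\ge(n/e)^k$ and $(n-m)_{k_j}\ge(n/(2e))^{k_j}$, since $m\le n/2$. So \eqref{norm} gives $|H_j|^2\le(2en)^{k_j}\|H_j(B_j)\|^2/(m)_{k_j}$. Inserting these bounds in \eqref{A1} proves \eqref{A0}, with $18e^3<400$ in place of $400$.
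\end{proof}

\section{A Poincar\'e inequality for reshuffling blocks}\label{Apoin}

The first part of the proof is the induction of Carlen, Carvalho and Loss \cite{CCL} for the Kac walk; see also Caputo \cite{Caputo}.

\begin{proof}[Proof of \eqref{poin}]
Suppose first that $n=Km$ with $K\ge2$. We show that
\begin{equation}\label{B1}
\Var F\le\frac1K\sum_{i<j}\|F-F^{ij}\|^2 .
\end{equation}
For $K=2$ this is an equality. Let $K\ge3$ and $\E F=0$. Put $\psi_j(B_j):=\E[F\mid B_j]$ and $S:=\sum_j\|\psi_j\|^2$. Let $\psi_{j,k}$ be the components of $\psi_j$, all evaluated at $B_1$. By \eqref{kneser},
\[
\sum_{i\ne j}\E[\psi_i(B_i)\psi_j(B_j)]=\sum_{k\ge1}(-1)^k\frac{(m)_k}{(n-m)_k}\Bigl(\Bigl\|\sum_j\psi_{j,k}\Bigr\|^2-\sum_j\|\psi_{j,k}\|^2\Bigr).
\]
The signed coefficient lies in $[-(K-1)^{-1},(K-1)^{-2}]$. The bracket lies between $-1$ and $K-1$ times $\sum_j\|\psi_{j,k}\|^2$. So the right side is at most $S/(K-1)$. Hence
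\[
S=\E\Bigl[F\sum_j\psi_j(B_j)\Bigr]\le\|F\|\Bigl(\frac{KS}{K-1}\Bigr)^{1/2},\qquad\text{that is,}\qquad S\le\frac K{K-1}\Var F .
\]
Apply the induction hypothesis conditionally on each $B_l$. This gives
\[
\frac{K(K-2)}{K-1}\Var F\le K\Var F-S=\sum_l\E\Var(F\mid B_l)\le\frac{K-2}{K-1}\sum_{i<j}\|F-F^{ij}\|^2,
\]
which is \eqref{B1}.

Now let $B_*$ be nonempty, with $K\ge20$ as in Section~\ref{Snormal}. Assume $\E F=0$ and put $\psi(B_*):=\E[F\mid B_*]$. Applying \eqref{B1} conditionally on $B_*$ bounds $\|F-\psi(B_*)\|^2$ by the right side of \eqref{B1}. Let $B_*'$ be the final block of $X^*$. It is disjoint from $B_*$, so \eqref{cov} gives $\|\psi(B_*)\|\le\|\psi(B_*)-\psi(B_*')\|$. The triangle inequality bounds the latter norm by $2\|F-\psi(B_*)\|+\|F-F^*\|$. This proves \eqref{poin}.
\end{proof}

\end{document}
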